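\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathbb{H}_-}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the inhomogeneity of the Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Luo's theorem that the boundary of the Mandelbrot set has no non-trivial local conformal symmetry. The argument stays in the parameter plane. A symmetry induces an analytic map of external angles, and a parity count, which comes from the fact that periodic rays land in pairs, forces this map to be the identity.
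\end{abstract}

\maketitle

\section{Introduction}

The {\em Mandelbrot set} of the family $f_c(z)=z^2+c$ is
$$
M=\{c\in\C: \text{the orbit of $0$ under $f_c$ is bounded}\}.
$$
As in \cite{Luo}, a {\em local conformal symmetry} of $\partial M$ is a biholomorphic map $H:U\to V$ between connected open subsets of $\C$ such that
$$
H(U\cap\partial M)=V\cap\partial M.
$$
The purpose of this paper is to give a new proof of the main theorem of \cite{Luo}.

\begin{theorem}[Luo]\label{main}
If $H:U\to V$ is a local conformal symmetry of $\partial M$ and $U\cap\partial M\neq\emptyset$, then $H$ is the identity.
\end{theorem}

\begin{rmk}
This is Theorem 1.1 of \cite{Luo}, with the same hypotheses. The abstract of that paper is worded with an inclusion $H(U\cap \partial M)\subset\partial M$, but its theorem and proof use the equality above, and so do we.
\end{rmk}

We will work with external angles. Let $\Delta$ be the unit disk, and let $\Phi:\C-M\to\C-\overline\Delta$ be the conformal isomorphism with $\Phi(c)/c\to1$ at infinity \cite{DH85}. Then
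$$
\psi(w):=\Phi^{-1}(e^{2\pi i w})
$$
is a universal covering of $\C-M$ by the lower half plane $\Hm$. The {\em ray} of angle $t$ is $R_t=\{\psi(t-iy):y>0\}$, and it {\em lands} at $c$ if $\psi(t-iy)\to c$ as $y\to0$. We call an interval $[\alpha,\beta]$ with $0<\alpha<\beta<1$ a {\em ray pair} if $R_\alpha$ and $R_\beta$ land at the same point, and no ray with angle in $(\alpha,\beta)$ lands there.

The heart of the proof is the rigidity of the set of ray pairs.

\begin{theorem}\label{rigid}
Let $h:I\to I'$ be an increasing real analytic diffeomorphism between open subintervals of $(0,1)$. If $h$ carries the set of ray pairs in $I$ onto the set of ray pairs in $I'$, then $h$ is the identity.
\end{theorem}

Every symmetry produces such a map. For a round disk $D$ centered on $\R$, write $D_-=D\cap\Hm$.

\begin{prop}\label{circle}
Let $H$ be as in Theorem \ref{main}. There are a round disk $D$ centered on $\R$, with $\psi(D_-)\subset U$, and a holomorphic map $h:D\to\C$, such that
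$$
H\circ\psi=\psi\circ h\quad\text{on } D_-
$$
and the restriction of $h$ to $I=D\cap\R$ satisfies the hypotheses of Theorem \ref{rigid}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{rigid} and Proposition \ref{circle}]
The map $h$ is the identity on $I$, and hence on $D$. So $H$ is the identity on the open set $\psi(D_-)$, and hence on the connected set $U$.
\end{proof}

\subsection{Notes and References}
Luo's proof uses the Branch Theorem \cite{DH85, Sch04} and Tan Lei's similarity theorem \cite{T90} to turn $H$ into a local isomorphism between two Julia sets. Such isomorphisms are then classified, by means of invariant laminations and an analytic continuation to the whole plane. That classification is of independent interest, and we do not reprove it. For later work on it, see Dujardin, Favre and Gauthier \cite{DFG} and Ji and Xie \cite{JX}. The argument below invokes none of these results.

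Several ideas are borrowed. Passing to an analytic map of angles by Schwarz reflection, and then magnifying this map, is what Luo does in the dynamical plane; he refers to earlier arguments of McMullen, Levin and Przytycki. Lemma \ref{parity} is a form of the well known fact that parameter rays which land together have the same kneading sequence; compare \cite[\S3]{Sch00}. The ray pairs of Lemma \ref{dyadic} are also familiar: they bound wakes of narrow components in the sense of Lau and Schleicher \cite{LS94}. Finally, Ghioca, Krieger, Nguyen and Ye \cite{GKNY17} used the landing pattern of parameter rays to rule out algebraic correspondences of $M$ with itself. In that global setting the behavior at infinity makes the map of angles affine. The contribution of the present paper is the argument of Section \ref{sec:rigid}, which determines a local map of angles from parity.

\subsection{A Summary of Techniques}
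Apart from classical function theory, we quote two standard results:
\begin{enumerate}
\item the Douady--Hubbard description of how periodic rays land in pairs;
\item the continuity of $\psi$ at the angles of Misiurewicz points, which serves only to find a half disk that $\psi$ maps into $U$.
\end{enumerate}

By (1), every ray pair encloses an even number of multiples of $1/(2^m-1)$. Also by (1), each dyadic angle $t$ is surrounded by an explicit sequence of ray pairs shrinking to $t$. We apply the parity condition to their images under $h$. In the limit this gives trigonometric inequalities between $t$, $h(t)$ and $h'(t)$, and these force $h(t)=kt+j$ with $k,j\in\Z$.

The quoted results and their first consequences are in Section \ref{sec:rays}. Proposition \ref{circle} is proved in Section \ref{sec:circle}, and Theorem \ref{rigid} in Section \ref{sec:rigid}.

\section{Parameter Rays and Parity}\label{sec:rays}

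A ray is {\em periodic} if its angle is periodic under doubling on $\R/\Z$. The angles whose period divides $n$ are the multiples of $1/(2^n-1)$.

\begin{theorem}[Douady--Hubbard; see \cite{Mi00}]\label{periodic}\
\begin{enumerate}
\item Every periodic ray $R_t$ with $0<t<1$ lands. Exactly one other periodic ray lands at the same point, and it has the same period.
\item Let $0<\alpha<\beta<1$ be multiples of $1/(2^n-1)$. Suppose that the $n$ closed chords of the circle $\R/\Z$ joining $2^k\alpha$ to $2^k\beta$, $0\le k<n$, are pairwise disjoint, and that $[\alpha,\beta]$ is the shortest of the $2n$ arcs they subtend. Then $[\alpha,\beta]$ is a ray pair.
\end{enumerate}
\end{theorem}

For (1), see \cite[Theorems 1.2 and 1.5, Corollary 1.3]{Mi00}. The hypothesis of (2) says that $(\alpha,\beta)$ is the characteristic arc of a formal orbit portrait, so $R_\alpha$ and $R_\beta$ land together by \cite[Theorems 2.4 and 1.2]{Mi00}. A third ray between them with the same landing point would disconnect the part of $M$ in the open wake, and that set is connected by \cite[\S9]{Mi00}.

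A parameter $c$ is a {\em Misiurewicz point} if $0$ is strictly preperiodic under $f_c$. It is a standard consequence of Montel's theorem that these points are dense in $\partial M$.

\begin{theorem}\label{mis}
For every Misiurewicz point $c$ there is $t\in(0,1)$ such that $\psi(w)\to c$ as $w\to t$ in $\Hm$.
\end{theorem}

In other words, a preperiodic ray lands at $c$ \cite[Theorem 1.1]{Sch00}, and its impression is a single point (\cite[Theorem 6.4]{Sch04}; see also \cite[Proposition 2.1]{GV}).

\begin{defn}
An interval $[u,v]\subset\R$ is {\em balanced} if
$$
\sin (\pi u)\,\sin(\pi v)\geq0.
$$
Equivalently, one of its endpoints is an integer, or it contains an even number of integers.
\end{defn}

This property is preserved by integer translations and by limits.

\begin{lem}\label{parity}
If $Q$ is a ray pair, then the interval $(2^m-1)Q$ is balanced for every $m\geq1$.
\end{lem}

\begin{proof}
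Let $Q=[\alpha,\beta]$. The rays $R_\alpha$, $R_\beta$ and their landing point $c$ cut the plane into two regions. One of them contains the rays with angles in $(\alpha,\beta)$ and meets no other ray. A periodic ray in this region does not land at $c$, so its landing point is in the region, and therefore so is its partner from Theorem \ref{periodic}(1). Hence $(\alpha,\beta)$ contains an even number of multiples of $1/(2^m-1)$.
\end{proof}

\begin{lem}\label{dyadic}
Let $t\in(0,1)$ be a dyadic rational. For all large $n$, the interval
$$
Q_n:=\Big[\frac{2^nt-1}{2^n-1},\ \frac{2^nt}{2^n-1}\Big]=t+\frac{1}{2^n-1}\,[t-1,\,t]
$$
is a ray pair.
\end{lem}

\begin{proof}
Let $2^l$ be the denominator of $t$ in lowest terms. We check the hypotheses of Theorem \ref{periodic}(2). The chords in question subtend the arcs
$$
2^kQ_n=2^kt+\frac{2^k}{2^n-1}\,[t-1,\,t],\qquad 0\le k<n.
$$
For $n\geq3$, the shortest among these arcs and their complements is $Q_n$.

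For $l\le k<n$, the arcs are strictly nested around $0\in\R/\Z$, so their chords are disjoint. Their endpoints lie within $2^{-n}$ of the compact set
$$
E=\{0\}\cup\{2^{-i}t,\ 2^{-i}(t-1):i\geq1\}\subset\R/\Z.
$$
For $0\le k<l$, the arcs shrink to the distinct non-zero points $2^kt$ as $n\to\infty$. These points are not in $E$, because the non-zero points of $E$ have denominators larger than $2^l$. So for large $n$, none of these $l$ arcs contains an endpoint of another chord, and all $n$ chords are disjoint.
\end{proof}

\section{Proof of Proposition \ref{circle}}\label{sec:circle}

Restricting $H$, we may assume that $U$ is a round disk meeting $\partial M$. It contains a Misiurewicz point. By Theorem \ref{mis}, there is a round disk $D$ with diameter $I\subset(0,1)$ such that $\psi(D_-)$ has compact closure in $U$.

\medskip\noindent{\em Step 1: $H(\psi(D_-))$ lies in $\C-M$.}
This set is connected and misses $\partial M$, so it is enough to show that it meets $\C-M$. By Lemma \ref{dyadic}, $I$ contains a ray pair $[\alpha,\beta]$; let $c$ be its landing point. For small $\varepsilon>0$, the image under $\psi$ of the open polygonal path with vertices $\alpha$, $\alpha-i\varepsilon$, $\beta-i\varepsilon$, $\beta$ forms, together with $c$, a Jordan curve
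$$
\Gamma\subset\psi(D_-)\cup\{c\}\subset U.
$$
A periodic ray with angle in $(\alpha,\beta)$ crosses $\Gamma$ exactly once and does not land at $c$. Thus $\Gamma$ surrounds a point of $\partial M$, and since $U$ is a disk, so does $H(\Gamma)$. The connected set $\C-M$ then has points on both sides of $H(\Gamma)$, so it meets $H(\Gamma)$. As $H(c)\in M$, it meets $H(\psi(D_-))$.

\medskip\noindent{\em Step 2: construction of $h$.}
By Step 1, $H\circ\psi$ lifts to a non-constant holomorphic map $h:D_-\to\Hm$ with $\psi\circ h=H\circ\psi$. As $w$ tends to a point of $I$, $\psi(w)$ accumulates only on $U\cap\partial M$. So $\psi(h(w))$ tends to $\partial M$, which means that $\im h(w)\to0$. By the reflection principle, $h$ extends holomorphically to $D$ and is real on $I$.

Replace $D$ by a smaller disk, centered at a point of $I$ where $h'\neq0$ and $h\notin\Z$, and subtract an integer from $h$. We may then assume that $h$ is injective on $D$ and that $h(I)\subset(0,1)$. Since $h(D_-)\subset\Hm$, we have $h'>0$ on $I$.

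\medskip\noindent{\em Step 3: ray pairs.}
The map $\psi$ is bounded near $\R$. By Lindel\"of's theorem, $R_t$ lands at $c$ if and only if $\psi$ tends to $c$ along some arc in $\Hm$ ending at $t$. For $t\in I$, the map $h$ matches the short arcs ending at $t$ with those ending at $h(t)$, and $H$ is a homeomorphism on the compact set $\overline{\psi(D_-)}$. Hence $R_t$ lands if and only if $R_{h(t)}$ does, and $H$ sends the first landing point to the second. As $H$ is injective, an interval $Q\subset I$ is a ray pair if and only if $h(Q)$ is.
\qed

\section{Proof of Theorem \ref{rigid}}\label{sec:rigid}

Let $h:I\to I'$ be as in Theorem \ref{rigid}. For $r\in\Z$ and $t\in I$, put
$$
F_r(t)=2^r(t-1)h'(t)-h(t),\qquad G_r(t)=2^r\,t\,h'(t)-h(t).
$$
The interval $A_r(t):=[F_r(t),G_r(t)]$ has length $2^rh'(t)$, and
\begin{equation}\label{double}
A_{r+1}(t)=2A_r(t)+h(t).
\end{equation}

\begin{lem}\label{balanced}
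The interval $A_r(t)$ is balanced for all $r\in\Z$ and $t\in I$.
\end{lem}

\begin{proof}
By continuity, we may assume that $t$ is dyadic. Write $x=h(t)\in(0,1)$ and $A_r=A_r(t)$. For fixed $r$ and large $m$, the interval $h(Q_{m-r})$ is a ray pair by Lemma \ref{dyadic}, so $(2^m-1)h(Q_{m-r})$ is balanced by Lemma \ref{parity}. As $m\to\infty$, its endpoints are
$$
(2^m-1)\,h\Big(t+\frac{u}{2^{m-r}-1}\Big)=2^mx-x+2^ru\,h'(t)+o(1),\qquad u=t-1,\ t.
$$
Up to $o(1)$, these are the endpoints of $2^mx+A_r$. Let $S\subset\R/\Z$ be the set of subsequential limits of $(2^mx)_{m\geq1}$. Then $S\neq\emptyset$, $2S\subset S$, and
\begin{equation}\label{shift}
s+A_r\text{ is balanced for all } s\in S \text{ and } r\in\Z.
\end{equation}
It remains to show that $S=\{0\}$.

Choose $r$ so that the length $L$ of $A_r$ lies in $(\frac12,1]$. A balanced interval of length at most $1$ has no integer in its interior. So each point of $S$ has a representative $s\in\R$ with
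\begin{equation}\label{inside}
s+A_r\subset[0,1].
\end{equation}
By \eqref{double}, the interval $2s+A_{r+1}=2(s+A_r)+x$ lies in $[x,x+2]$, where the only integers are $1$ and $2$. It is balanced by \eqref{shift}. Its length exceeds $1$, so it has an integer in its interior, and being balanced it must contain a second integer. Therefore it contains $[1,2]$, that is,
\begin{equation}\label{outside}
s+A_r\supset\Big[\frac{1-x}{2},\ \frac{2-x}{2}\Big].
\end{equation}
Two of our representatives differ by at most $1-L$ by \eqref{inside}, and by at most $L-\frac12$ by \eqref{outside}. Hence $S$ has diameter at most $\frac14$. Multiplication by $2$ on $\R/\Z$ doubles all distances up to $\frac14$, and $2S\subset S$, so the diameter is $0$. Thus $S$ is a single point fixed by doubling, and $S=\{0\}$.
\end{proof}

\begin{lem}\label{affine}
The derivative $h'$ is constant, and its value is a dyadic rational.
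\end{lem}

\begin{proof}
Let $p=(t-1)h'$ and $q=th'$, so that $F_r=2^rp-h$ and $G_r=2^rq-h$. By analyticity, there is a non-degenerate compact interval $J\subset I$ on which each of
$$
p',\quad q',\quad p'+q',\quad h''
$$
vanishes either identically or nowhere. Since $h'>0$, the three functions $F_r$, $G_r$ and $F_r+G_r$ are strictly monotone on $J$ for all large $r$. Since $q/(q-p)=t$, the functions $p$ and $q$ are not both constant on $J$. So we can fix a large $r$ for which, in addition, $F_r$ or $G_r$ takes two integer values in the interior of $J$.

In the interior of $J$, each of $\sin(\pi F_r)$ and $\sin(\pi G_r)$ changes sign at all of its zeros. Their product is never negative, by Lemma \ref{balanced}, so they have the same zeros there. Let $t_1<t_2$ be two consecutive ones. From $t_1$ to $t_2$, each of $F_r$ and $G_r$ changes by $\pm1$, and the two signs agree because $F_r+G_r$ is strictly monotone. Hence
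$$
G_r-F_r=2^rh'
$$
takes the same integer value at $t_1$ and $t_2$. By Rolle's theorem $h''$ has a zero in $J$. So it vanishes on $J$, and therefore on $I$. Thus $2^rh'$ is a constant integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Lemma \ref{affine}, there is $r\in\Z$ such that $k=2^rh'$ is an odd positive integer. For this $r$ we have $G_r(t)=kt-h(t)$ and $F_r=G_r-k$, so Lemma \ref{balanced} reads
$$
-\sin^2\big(\pi(kt-h(t))\big)\geq0\qquad\text{for all } t\in I.
$$
Hence $h(t)=kt+j$ for some $j\in\Z$. The same argument applies to $h^{-1}$, so $1/k$ is an integer too, and $k=1$. Finally $j=0$, because $t$ and $h(t)$ both lie in $(0,1)$.
\end{proof}

\end{document}
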